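\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Solomon--Terao formula for arbitrary subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

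\begin{document}
\maketitle

\begin{abstract}
The Solomon--Terao formula computes the characteristic polynomial of a hyperplane arrangement from the Hilbert series of its logarithmic modules. For subspaces of higher codimension, an analogue was known only under additional hypotheses. We attach modules of polyvector fields to every finite family of linear subspaces, and prove that in characteristic zero the formula holds for them unchanged. A sharp bound for their Castelnuovo--Mumford regularity turns the formula into a finite sum and extends it to large positive characteristic. We show that a restriction on the characteristic is necessary. As applications we extend Terao's factorization theorem to subspace arrangements and obtain a similar formula for the Tutte polynomial.
\end{abstract}

\section{Introduction}

Fix a field $\K$ and put $V=\K^\ell$, $S=\K[x_1,\ldots,x_\ell]$ and $\m=(x_1,\ldots,x_\ell)$. Derivations and differential forms are graded by the degree of their coefficients. A \textbf{subspace arrangement} $\A$ is a finite family of proper linear subspaces of $V$. Its members may have different dimensions, and repetitions and inclusions are allowed. We write $I_W\subset S$ for the ideal of $W\in\A$, and $X_\B:=\bigcap_{W\in\B}W$ for $\B\subset\A$, so that $X_\emptyset=V$. We call $\A$ \textbf{essential} if $X_\A=0$. This article compares the following two invariants.

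\begin{define}
Let $L(\A):=\{X_\B\mid\B\subset\A\}$. Define $\mu:L(\A)\to\Z$ by $\mu(V)=1$ and $\sum_{Y\in L(\A),\,Y\supset X}\mu(Y)=0$ for $X\ne V$. The \textbf{characteristic polynomial} of $\A$ is
$$
\chi(\A;t):=\sum_{X\in L(\A)}\mu(X)t^{\dim X}.
$$
\end{define}

\begin{define}\label{Dp}
(1) For $0\le p\le\ell$, let $D^p(\A)$ be the module of all $\theta\in\wedge^p\Der S$ with the following property. If $W\in\A$ has codimension $c\le p$ and is defined by linear forms $\alpha_1,\ldots,\alpha_c$, then
$$
\theta(\alpha_1,\ldots,\alpha_c,f_{c+1},\ldots,f_p)\in I_W
\quad\text{for all } f_{c+1},\ldots,f_p\in S.
$$
Members of codimension greater than $p$ impose no condition.

(2) Put
$$
\Psi(\A;x,t):=\sum_{p=0}^{\ell}\Hilb(D^p(\A);x)\,(t(x-1)-1)^p.
$$
\end{define}

When all members are hyperplanes, $D^p(\A)$ is the usual module of logarithmic $p$-derivations, and the two invariants are linked by a classical theorem.

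\begin{theorem}[Solomon--Terao, \cite{ST}]\label{ST}
If $\A$ consists of hyperplanes, then $\Psi(\A;x,t)$ is a polynomial and $(-1)^\ell\Psi(\A;1,t)=\chi(\A;t)$.
\end{theorem}

One consequence is Terao's theorem \cite{T} that the exponents of a free arrangement are the roots of $\chi(\A;t)$. The characteristic polynomial is just as basic in higher codimension. It counts the points of the complement over a finite field, it includes the chromatic polynomials of hypergraphs, and in many examples it factors partially over $\Z$; see \cite{Bj,BS}. This leads to the following.

\begin{problem}[cf.\ \cite{P}]\label{prob}
Extend Theorem \ref{ST} to subspace arrangements.
\end{problem}

The closest earlier work is that of Pol \cite{P}. She treated complex arrangements whose members all have the same dimension, using the multi-logarithmic forms of Aleksandrov and Tsikh and their residues. She proved that the resulting series are polynomials. She related them to $\chi(\A;t)$ under an additional condition on the residue modules, and verified that condition for arrangements of one-dimensional subspaces.

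The modules in Definition \ref{Dp} are different from hers. They solve Problem \ref{prob} with no condition on the arrangement.

\begin{theorem}\label{main}
Let $\A$ be an arrangement of $n$ subspaces of $\K^\ell$.

(1) The series $\Psi(\A;x,t)$ lies in $\Z[x,t]$.

(2) If $\chr\K=0$ or $\chr\K\ge n+\ell$, then
$$
(-1)^\ell\Psi(\A;1,t)=\chi(\A;t).
$$

(3) Over every algebraically closed field of positive characteristic, the equality in (2) fails for some arrangement of two-dimensional subspaces.
\end{theorem}

Part (3) has no counterpart for hyperplanes, since Theorem \ref{ST} holds over any field. The range of characteristics in (2) comes from the next result.

\begin{theorem}\label{regD}
Let $\A$ be an essential arrangement of $n$ subspaces, and put
$s_p:=\min\{|\B|\mid\B\subset\A,\ \dim X_\B\le p\}$. Then, over any field,
$$
\reg D^p(\A)\le n-s_p\qquad(0\le p\le\ell).
$$
Equality holds for all $p$ if the codimensions of the members add up to $\ell$.
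\end{theorem}

For $p=\ell$ this is the bound of Derksen and Sidman \cite{DS1} for the ideal of a union of subspaces. For hyperplanes we have $s_p=\ell-p$, and we recover the bounds of M.~Saito \cite{MS} for $p=1$ and of Bath \cite{B} for all $p$. Theorem \ref{regD} also lets us replace the series by finitely many dimensions.

\begin{cor}\label{finite}
Let $\ell\ge1$. The degree of $\Psi(\A;x,t)$ in $x$ is at most $n+\ell-1$. Under the assumption of Theorem \ref{main} (2), for $1\le j\le\ell$ and any $m\ge n$, the coefficient of $t^j$ in $\chi(\A;t)$ equals
$$
\sum_{p=j}^{\ell}\sum_{i=0}^{j-1}(-1)^{\ell-p+j-1-i}\binom pj\binom{j-1}{i}\dim_\K D^p(\A)_{m+i}.
$$
\end{cor}

We give two applications. Let $\Der(\A)$ be the module of derivations $\theta$ with $\theta(I_W)\subset I_W$ for all $W\in\A$. It acts on $D^*(\A)=\bigoplus_pD^p(\A)$ by exterior multiplication.

\begin{theorem}\label{factor}
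Let $\K$ be as in Theorem \ref{main} (2).

(1) Let $\theta_1,\ldots,\theta_r\in\Der(\A)$ be homogeneous of degrees $d_1,\ldots,d_r$. Let the $i$-th generator of the exterior algebra $\Lambda=\wedge^*\K^r$ act as $\theta_i\wedge$. If $D^*(\A)$ is a free bigraded $\Lambda$-module, then $\prod_{i=1}^r(t-d_i)$ divides $\chi(\A;t)$.

(2) Let $\theta\in\Der(\A)$ be homogeneous of degree $d\ge1$, and suppose that $S/(\theta(x_1),\ldots,\theta(x_\ell))$ has finite length. Then
$$
\chi(\A;d)=\sum_{p=0}^\ell(-1)^{\ell-p}\dim_\K H^p(D^*(\A),\theta\wedge).
$$
\end{theorem}

For a free hyperplane arrangement, a basis of $\Der(\A)$ gives $D^*(\A)=S\otimes_\K\Lambda$, and (1) is Terao's theorem.

The second application is of interest even for hyperplanes, although its statement involves higher codimension. For $1\le k\le n+1$, let $\A_{[k]}$ be the family of the $X_\B$ with $|\B|=k$. Setting $F^p_k:=D^p(\A_{[k+1]})$, we obtain a filtration
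$$
0=:F^p_{-1}\subset F^p_0=D^p(\A)\subset F^p_1\subset\cdots\subset F^p_n=\wedge^p\Der S.
$$

\begin{cor}\label{tutte}
If $\chr\K=0$, then
$$
(-1)^\ell\lim_{x\to1}\sum_{p,k}\Hilb(F^p_k/F^p_{k-1};x)\,(t(x-1)-1)^pu^k
=\sum_{\B\subset\A}(u-1)^{|\B|}t^{\dim X_\B}.
$$
For an essential hyperplane arrangement with Tutte polynomial $T_\A$, the right-hand side is $(u-1)^\ell\,T_\A(1+\frac{t}{u-1},u)$.
\end{cor}

\begin{rem}
The proof of Theorem \ref{main} (1) and (2) follows the plan of \cite{ST}: a complex defined by a general $1$-form gives polynomiality, and an alternating sum over subarrangements gives the value. For hyperplanes, the vanishing needed in the last step comes from the logarithmic forms $d\alpha/\alpha$. These are not available in higher codimension. We use Cartan's formula instead, and this is where the characteristic enters. The induction for Theorem \ref{regD}, based on the approximation theorem of \cite{DS2}, extends the argument of Saito \cite{MS} and its version for all orders $p$ by Abe \cite{A}.
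\end{rem}

\section{Preliminaries}

All our modules are defined by linear conditions in each degree, so they commute with field extensions. From now on $\K$ is algebraically closed. We abbreviate
$$
y:=t(x-1)-1.
$$

We will use $\chi(\A;t)$ in Whitney's form
\begin{equation}\label{whitney}
\chi(\A;t)=\sum_{\B\subset\A}(-1)^{|\B|}t^{\dim X_\B}.
\end{equation}
It holds because $X\mapsto\sum_{X_\B=X}(-1)^{|\B|}$ satisfies the recursion that defines $\mu$. In particular $\chi(\A;1)=0$ when $\A\ne\emptyset$.

It is convenient to translate Definition \ref{Dp} into differential forms. For a vector space $W$, let $\Omega_W^*$ be the algebra of polynomial forms on $W$.

\begin{define}
Let $J^q(\A)$ be the kernel of the pullback map $\Omega^q_V\to\bigoplus_{W\in\A}\Omega^q_W$.
\end{define}

Thus $J^0(\A)=\bigcap_WI_W$. Forms with vanishing pullback to a subvariety are a classical object; see Ferrari \cite{F}.

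\begin{prop}\label{ident}
Contraction with $dx_1\wedge\cdots\wedge dx_\ell$ is a graded isomorphism $D^p(\A)\simeq J^{\ell-p}(\A)$. Up to sign, it carries $\theta\wedge$ to the contraction $\iota_\theta$. In particular,
$$
\Psi(\A;x,t)=\sum_{q=0}^\ell\Hilb(J^q(\A);x)\,y^{\ell-q}.
$$
\end{prop}

\begin{proof}
Fix $W\in\A$ and choose coordinates with $I_W=(x_1,\ldots,x_c)$. The $p$-vector $\sum_Tg_T\partial_T$ is sent to $\sum_T\pm g_T\,dx_{T^c}$. The pullback of this form to $W$ vanishes if and only if $g_T\in I_W$ for every $T\supset\{1,\ldots,c\}$. This is the condition in Definition \ref{Dp}. The statement on $\theta\wedge$ is an identity of exterior algebra.
\end{proof}

\begin{prop}\label{basic}
(1) $J^*(\A)$ is an ideal of $\Omega^*_V$. It is stable under $d$, and under $\iota_\theta$ for $\theta\in\Der(\A)$.

(2) For $W\in\A$, we have $I_WJ^q(\A\setminus\{W\})\subset J^q(\A)\subset J^q(\A\setminus\{W\})$.

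(3) Let $V=U\oplus Z$, let $\B$ be an arrangement in $U$, and let $\C$ be one in $Z$. Let $\B\times\C$ consist of the $W\oplus Z$ with $W\in\B$ and the $U\oplus W$ with $W\in\C$. Then $J^*(\B\times\C)=J^*(\B)\otimes_\K J^*(\C)$.
\end{prop}

\begin{proof}
Pullback to $W$ is an algebra homomorphism that commutes with $d$ and with contraction by vector fields tangent to $W$. It kills $I_W$. This gives (1) and (2).

In $\Omega_V^*=\Omega_U^*\otimes\Omega_Z^*$, the members coming from $\B$ cut out $J^*(\B)\otimes\Omega^*_Z$, and those coming from $\C$ cut out $\Omega_U^*\otimes J^*(\C)$. Intersecting these gives (3).
\end{proof}

So $\Psi$ is multiplicative. The empty arrangement in $\K^e$ has $\Psi=(1+y)^e/(1-x)^e=(-t)^e$. Hence, if $\A^{\rm ess}$ denotes the arrangement induced in $V/X_\A$, then
\begin{equation}\label{ess}
\Psi(\A;x,t)=(-t)^{\dim X_\A}\,\Psi(\A^{\rm ess};x,t).
\end{equation}

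For a finitely generated graded module $M$, we have
$\reg M=\max\{i+j\mid H^i_\m(M)_j\ne0\}$, with $\reg0=-\infty$. We use the standard estimates for short exact sequences, and the additivity of regularity under tensor products over $\K$ in disjoint sets of variables. We also use the following fact: if $H^0_\m(M)=0$, then the Hilbert function of $M$ agrees with its Hilbert polynomial in all degrees $\ge\reg M$. See \cite{E}. Our last tool is the following.

\begin{theorem}[Corollary 3.6, \cite{DS2}]\label{DS}
Let $N$ be a finitely generated graded $S$-module generated in degrees at most $a$. Let $N\to N_i$ $(1\le i\le s)$ be graded surjections whose kernels are annihilated by homogeneous ideals $I_i$ with $I_1+\cdots+I_s=\m$. If $\reg N_i\le a-1$ for all $i$, then $\reg N\le a$.
\end{theorem}

\section{Proofs}

We begin with the regularity, since the main theorem depends on it in positive characteristic.

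\begin{proof}[\textbf{Proof of Theorem \ref{regD}}]
For an essential arrangement $\A$ and $0\le q\le\ell$, put
$$
\rho_\A(q):=\min\{|\B|\mid\B\subset\A,\ \codim X_\B\ge q\}.
$$
By Proposition \ref{ident}, we have to show that $\reg J^q(\A)\le n-\rho_\A(q)$. Observe first that
\begin{equation}\label{full}
\rho_\A(q)=n\quad\Longrightarrow\quad J^q(\A)=\Omega_V^q.
\end{equation}
Indeed, $W\cap X_{\A\setminus\{W\}}=0$ for each $W\in\A$. So $\dim W\le\codim X_{\A\setminus\{W\}}<q$, and $\Omega^q_W=0$.

We use induction on $n+\ell$. If $n=0$, then $\ell=0$ and the claim is trivial. Let $n\ge1$.

\smallskip
\emph{Case 1: $\A\setminus\{W\}$ is essential for every $W\in\A$.}
Put $\rho:=\rho_\A(q)$ and $\rho_W:=\rho_{\A\setminus\{W\}}(q)$. Then $\rho\le\rho_W\le n-1$, so $a:=n-1-\rho\ge0$. Consider
$$
N:=\Omega^q_V/J^q(\A),\qquad N_W:=\Omega^q_V/J^q(\A\setminus\{W\}).
$$
If $\rho_W=n-1$, then $N_W=0$ by \eqref{full}. Otherwise the induction hypothesis gives
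$$
\reg N_W\le\max\{0,\ n-2-\rho_W\}=n-2-\rho_W\le a-1.
$$
The kernel of $N\to N_W$ is annihilated by $I_W$, by Proposition \ref{basic} (2), and $\sum_WI_W=\m$. Theorem \ref{DS} yields $\reg N\le a$. Hence $\reg J^q(\A)\le a+1=n-\rho$.

\smallskip
\emph{Case 2: $Z:=X_{\A\setminus\{W\}}\ne0$ for some $W\in\A$.}
Since $W\cap Z=0$, we can write $V=U\oplus Z$ with $W\subset U$. The other members have the form $W'\oplus Z$, where the $W'$ form an essential arrangement $\A'$ of $n-1$ subspaces of $U$. Thus $J^*(\A\setminus\{W\})=J^*(\A')\otimes\Omega_Z^*$.

The remaining condition, imposed by $W$, depends only on the pullback of a form to $U$. Let $0_Z$ be the arrangement $\{0\}$ in $Z$. Then pullback to $U$ gives an exact sequence
\begin{equation}\label{seq}
0\to\bigoplus_{i=0}^{\dim Z}J^{q-i}(\A')\otimes_\K J^i(0_Z)\to J^q(\A)\to J^q(\A'\cup\{W\})\to0.
\end{equation}
The last term is formed in $U$, and it is zero if $W=U$ or $q>\dim U$. In all other cases the induction hypothesis applies to it. Intersecting with $U$ does not increase codimensions, so $\rho_{\A'\cup\{W\}}(q)\ge\rho_\A(q)$. The last term therefore has regularity at most $n-\rho_\A(q)$.

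We now bound the nonzero summands on the left. The module $J^0(0_Z)$ is the homogeneous maximal ideal of the coordinate ring of $Z$, which has regularity $1$. So the summand with $i=0$ has regularity at most
$$
(n-1-\rho_{\A'}(q))+1\le n-\rho_\A(q).
$$
For $i\ge1$ we have $J^i(0_Z)=\Omega^i_Z$, and the summand has regularity at most $n-1-\rho_{\A'}(q-i)$. Suppose that $\B\subset\A\setminus\{W\}$ has $\codim X_\B\ge q-i$. Then $X_\B\cap W$ lies in $X_\B\cap U$, whose codimension in $V$ is at least $q-i+\dim Z\ge q$. Hence $\rho_\A(q)\le\rho_{\A'}(q-i)+1$, and this summand also has regularity at most $n-\rho_\A(q)$. The bound follows from \eqref{seq}.

\smallskip
Finally, suppose that the codimensions add up to $\ell$. Then $\A=0_{Z_1}\times\cdots\times0_{Z_n}$, and $J^q(\A)$ is the direct sum of the modules $\bigotimes_jJ^{i_j}(0_{Z_j})$ with $\sum_j i_j=q$ and $0\le i_j\le\dim Z_j$. The regularity of such a module is the number of $j$ with $i_j=0$. The largest value of this number is $n-\rho_\A(q)$.
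\end{proof}

By Proposition \ref{basic} (3), the bound $\reg J^q(\A)\le n$ holds whether or not $\A$ is essential. For $\ell\ge1$ the module $J^q(\A)$ has positive depth, so
\begin{equation}\label{hp}
m\mapsto\dim_\K J^q(\A)_m\ \text{ is a polynomial function for } m\ge n.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (1)}]
Fix $k\ge1$. On a nonzero $Y\in L(\A)$ with coordinates $z_i$, the $1$-forms of degree $k$ that vanish only at the origin form a Zariski open set. This set is nonempty, as it contains $\sum z_i^kdz_i$. Pullback to $Y$ is surjective and $L(\A)$ is finite. So there is a form $\eta\in(\Omega^1_V)_k$ whose pullback to each such $Y$ vanishes only at the origin.

We claim that the complex of $S$-modules $(J^*(\A),\eta\wedge)$ has finite-dimensional cohomology. Let $0\ne v\in V$, and let $Y\in L(\A)$ be the intersection of the members that contain $v$. Choose $w\in Y$ with $\eta_v(w)\ne0$. Choose $g\in S$ with $g(v)\ne0$ that vanishes on all members not containing $v$. Then $\xi:=g\,\partial_w$ lies in $\Der(\A)$, so $\iota_\xi$ preserves $J^*(\A)$. The identity
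$$
\iota_\xi(\eta\wedge\omega)+\eta\wedge\iota_\xi\omega=\eta(\xi)\,\omega
$$
shows that $\eta(\xi)$ annihilates the cohomology. Since $\eta(\xi)(v)\ne0$, the cohomology is supported at the origin, as claimed.

The differential has degree $k$. Taking graded Euler characteristics, we find that
$$
\sum_q\Hilb(J^q(\A);x)(-x^k)^{\ell-q}=\Psi\bigl(\A;x,-(1+x+\cdots+x^{k-1})\bigr)
$$
is a polynomial in $x$. Write $\Psi=P(x,t)/(1-x)^e$ with $P\in\Z[x,t]$ and $e\ge0$ minimal. If $e>0$, then $P(1,-k)=0$ for every $k\ge1$. So $1-x$ divides $P$, contrary to minimality. Hence $e=0$.
\end{proof}

The value at $x=1$ is determined by the next two propositions.

\begin{prop}\label{euler}
If $\A\ne\emptyset$ and $\K$ is as in Theorem \ref{main} (2), then $\Psi(\A;1,1)=0$.
\end{prop}

\begin{proof}
Let $\theta_E=\sum x_i\partial_{x_i}$, which lies in $\Der(\A)$. For $m\ge0$, the space $\bigoplus_qJ^q(\A)_{m-q}$ is stable under $d$ and $\iota_{\theta_E}$. By Cartan's formula, $d\iota_{\theta_E}+\iota_{\theta_E}d$ acts on it as multiplication by $m$. So it is an exact complex whenever $m\ne0$ in $\K$, and then the integer
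$$
e(m):=\sum_q(-1)^q\dim_\K J^q(\A)_{m-q}
$$
is zero. Also $e(0)=0$, since a nonzero constant does not vanish on any subspace.

Thus $e(m)=0$ for $0\le m<n+\ell$ and for infinitely many larger $m$. By \eqref{hp}, the function $e$ is polynomial for $m\ge n+\ell$. Therefore $e$ vanishes identically, that is,
$$
\sum_q(-x)^q\Hilb(J^q(\A);x)=0.
$$
For $t=1/x$ we have $y=-1/x$, so this says that $\Psi(\A;x,1/x)=0$. Now put $x=1$.
\end{proof}

\begin{prop}\label{monomial}
For $\B\subset\A$, put $\Phi_\B(x,t):=\sum_{\C\subset\B}(-1)^{|\B\setminus\C|}\Psi(\C;x,t)$. Then $\Phi_\B(1,t)$ is a constant multiple of $t^{\dim X_\B}$.
\end{prop}

\begin{proof}
Put $b:=\dim X_\B$. For $\C\subset\B$ we have $\dim X_\C\ge b$. So $t^b$ divides the polynomial $\Phi_\B$, by \eqref{ess} and Theorem \ref{main} (1). It remains to bound the degree of $\Phi_\B(1,t)$.

Fix $q$. The modules $J^q(\C)$ with $\C\subset\B$, together with the inclusions $J^q(\C)\subset J^q(\C\setminus\{W\})$, form a commutative cube. Consider its total complex. If $v\notin X_\B$, choose $W\in\B$ with $v\notin W$. By Proposition \ref{basic} (2), all edges of the cube in the direction $W$ become isomorphisms after localizing at $v$. The localized complex is then the cone of an isomorphism, so it is exact.

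Hence the cohomology is supported on $X_\B$, and
$$
R_q(x):=\sum_{\C\subset\B}(-1)^{|\B\setminus\C|}\Hilb(J^q(\C);x)
$$
has a pole of order at most $b$ at $x=1$. The coefficient of $t^j$ in $\Phi_\B=\sum_qR_q(x)y^{\ell-q}$ is $(x-1)^j$ times an integer combination of the $R_q$. For $j>b$ it vanishes at $x=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (2)}]
The assumption on $\K$ passes to subarrangements. By Proposition \ref{euler}, only $\C=\emptyset$ contributes to $\Phi_\B(1,1)$, so $\Phi_\B(1,1)=(-1)^{|\B|+\ell}$. Proposition \ref{monomial} now gives
$$
\Phi_\B(1,t)=(-1)^{|\B|+\ell}\,t^{\dim X_\B}.
$$
By inclusion--exclusion, $\Psi(\A;x,t)=\sum_{\B\subset\A}\Phi_\B(x,t)$. The result follows from \eqref{whitney}.
\end{proof}

For part (3) and for Theorem \ref{factor} we need the following statement, which holds in every characteristic. The alternating sum in it is an analogue of the homological index of G\'omez-Mont \cite{GM}.

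\begin{prop}\label{koszul}
Let $\theta$ be as in Theorem \ref{factor} (2), and let $H_q$ be the homology of $(J^*(\A),\iota_\theta)$. Then each $H_q$ is finite-dimensional and
$$
(-1)^\ell\Psi(\A;1,d)=\sum_q(-1)^q\dim_\K H_q.
$$
If all members of $\A$ have dimension at most two, then $H_q=0$ for $q\ge1$.
\end{prop}

\begin{proof}
The operator $dx_i\wedge$ is a homotopy between multiplication by $\theta(x_i)$ and zero. So $H_q$ has finite length. Put $t_d:=x^{-d}(1+x+\cdots+x^{d-1})$, which corresponds to $y=-x^{-d}$. Since $\iota_\theta$ has degree $d$,
$$
\Psi(\A;x,t_d)=(-x^{-d})^\ell\sum_q(-x^d)^q\Hilb(H_q;x).
$$
Setting $x=1$ gives the formula.

Now let all members have dimension at most two, and put $N^q:=\Omega_V^q/J^q(\A)$. The complex $(\Omega_V^*,\iota_\theta)$ is the Koszul complex of a regular sequence, so $H_q\simeq H_{q+1}(N^*)$ for $q\ge1$. Since $N^q\subset\bigoplus_W\Omega_W^q$, we have $N^q=0$ for $q\ge3$. Moreover $\iota_\theta$ is injective on $N^2$, because $\theta$ restricts to a nonzero vector field on each two-dimensional member.
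\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (3)}]
Let $\pi=\chr\K$, let $V$ be the space of $\pi\times\pi$ matrices, and put $f=\det$ and $X=\{f=0\}$. The irreducible hypersurface $X$ is smooth at the matrices of rank $\pi-1$. The matrices of smaller rank have codimension three in $X$, so $X$ is normal.

Suppose that $\omega\in(\Omega^1_V)_{\pi-1}$ has zero pullback to every two-dimensional subspace contained in $X$. We claim that $\omega\in\K\,df$. Let $v$ have rank $\pi-1$. The two linear spaces
$$
\{w\in V\mid\ker w\supset\ker v\},\qquad\{w\in V\mid\im w\subset\im v\}
$$
contain $v$, lie in $X$, and span the hyperplane $\ker df_v$. By assumption $\omega_v$ vanishes on both, so $\omega_v=h(v)\,df_v$ for a scalar $h(v)$.

The function $h$ is regular on the smooth locus of $X$ and homogeneous of degree zero. By normality it extends to $X$, so it is constant. The coefficients of $\omega-h\,df$ have degree $\pi-1$ and vanish on $X$. Hence they are zero, which proves the claim.

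The space $(\Omega^1_V)_{\pi-1}$ is finite-dimensional. So some nonempty finite family $\A$ of two-dimensional subspaces of $X$ already satisfies $J^1(\A)_{\pi-1}=\K\,df$. We have $f\in J^0(\A)$ and $\iota_{\theta_E}df=\pi f=0$. Thus $f$ gives a nonzero class in $H_0$ for $\theta=\theta_E$. Proposition \ref{koszul} yields $(-1)^\ell\Psi(\A;1,1)\ge1$, whereas $\chi(\A;1)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{finite}}]
The module $D^p(\A)$ has regularity at most $n$ and projective dimension at most $\ell-1$. So $(1-x)^\ell\Hilb(D^p(\A);x)$ has degree at most $n+\ell-1$. As $y^p$ has degree $p\le\ell$ in $x$, the degree bound follows.

The coefficient of $t^j$ in $\Psi(\A;x,t)$ is the polynomial
$$
c_j(x)=(1-x)^j\sum_p(-1)^p\binom pj\Hilb(D^p(\A);x).
$$
For large $m$, the number $c_j(1)$ is the coefficient of $x^{m+j-1}$ in $c_j(x)/(1-x)$. Together with Theorem \ref{main} (2), this gives the stated formula for large $m$. By \eqref{hp}, the double sum is a polynomial function of $m$ for $m\ge n$. It is therefore constant on this whole range.
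\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{factor}}]
(1) Regard $y$ as a variable. By freeness, $\prod_i(1+x^{d_i}y)$ divides $\sum_p\Hilb(D^p(\A);x)y^p$ in $\Q[[x]][y]$, and hence in $\Q(x)[y]$. Substituting $y=t(x-1)-1$ gives
$$
1+x^{d_i}y=(1-x)\,g_i,\qquad g_i:=1+x+\cdots+x^{d_i-1}-tx^{d_i},
$$
where $g_i=-t$ if $d_i=0$. Each $g_i$ is primitive as a polynomial in $t$ over $\Q[x]$. By Theorem \ref{main} (1) and Gauss's lemma, $\prod_ig_i$ divides $\Psi(\A;x,t)$ in $\Q[x,t]$. Now set $x=1$ and apply Theorem \ref{main} (2).

(2) This follows from Propositions \ref{ident} and \ref{koszul} and Theorem \ref{main} (2).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{tutte}}]
By Theorem \ref{main}, the left-hand side equals
$$
\sum_{k=0}^n\bigl(\chi(\A_{[k+1]};t)-\chi(\A_{[k]};t)\bigr)u^k,
$$
where $\chi(\A_{[0]};t)$ is read as zero. We evaluate this sum with the valuation of \cite{ER}. Since $\K$ is infinite, the indicator functions $1_X$ of subspaces are linearly independent. So $1_X\mapsto t^{\dim X}$ defines a linear map $\nu$ on their span.

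By \eqref{whitney}, $\nu$ sends the indicator function of the complement of an arrangement to its characteristic polynomial. The complement of $\A_{[k+1]}$ is the set of points lying on at most $k$ members of $\A$. Hence the sum above is the image under $\nu$ of the function
$$
v\mapsto u^{\#\{W\in\A\,\mid\,v\in W\}}=\sum_{\B\subset\A}(u-1)^{|\B|}1_{X_\B}(v).
$$
This proves the formula. The last assertion is the subset expansion of $T_\A$.
\end{proof}

\section{Examples}

We close with some computations. In this section $\chr\K=0$ and $z:=-y=1+t-tx$.

\begin{example}
Let $\A=\{0\}$ in $\K^c$. Then $J^0(\A)=\m$ and $J^q(\A)=\Omega_V^q$ for $q\ge1$, so $(-1)^c\Psi=t^c-z^c$. This attains the degree bound of Corollary \ref{finite}. For two complementary planes in $\K^4$, multiplicativity gives $\Psi=(t^2-z^2)^2$, whose value at $x=1$ is $t^4-2t^2+1$.
\end{example}

\begin{example}
Let $\A$ consist of $n\ge1$ distinct lines through the origin of $\K^\ell$, with $\ell\ge2$. Put $R:=S/J^0(\A)$ and write $\Hilb(R;x)=h(x)/(1-x)$, so that $h(1)=n$. Contraction with $\theta_E$ identifies $\Omega_V^1/J^1(\A)$ with $\m R$, raising degrees by one. Also $J^q(\A)=\Omega^q_V$ for $q\ge2$. Therefore
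$$
(-1)^\ell\Psi(\A;x,t)=t^\ell-z^{\ell-1}\,\frac{1-(1-tx)h(x)}{x}.
$$
So $\Psi$ records the Hilbert function of $n$ points in $\mathbb{P}^{\ell-1}$, which $L(\A)$ does not determine. At $x=1$ only $t^\ell-nt+n-1$ remains.
\end{example}

\begin{example}
Let $\Delta$ be a simplicial complex on $\{1,\ldots,\ell\}$ other than the full simplex. Let $\A$ consist of the coordinate subspaces spanned by its faces, and let $r$ be the least size of a nonface. For $a\in\Z_{\ge0}^\ell$ with support $F$, put $\Omega_a:=x^a\cdot\wedge^*\langle dx_i/x_i\mid i\in F\rangle_\K$. Then $J^*(\A)$ is the direct sum of the $\Omega_a$ with $F\notin\Delta$.

Consider $\theta_j:=\sum_ii^{j-1}x_i\partial_{x_i}$ for $1\le j\le r$. These are linearly independent functionals on $\langle dx_i/x_i\mid i\in F\rangle_\K$ whenever $|F|\ge r$. So every summand is free over $\Lambda$, and Theorem \ref{factor} (1) gives the factor $(t-1)^r$. This is the exact power of $t-1$ in $\chi(\A;t)=\sum_{F\notin\Delta}(t-1)^{|F|}$.
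\end{example}

\begin{example}
In $V=\{x_1+\cdots+x_5=0\}\subset\K^5$, let $\A$ consist of the ten planes $x_i=x_j=x_k$. Counting the partitions of a five-element set into blocks of size at most two gives
$$
\chi(\A;t)=(t-1)(t-2)(t^2+3t-3).
$$
The derivation defined by $\theta(x_i)=x_i^2-\frac15\sum_jx_j^2$ lies in $\Der(\A)$ and vanishes only at the origin. By Theorem \ref{main} and Proposition \ref{koszul},
$$
\chi(\A;2)=\dim_\K\bigl(J^0(\A)/\iota_\theta J^1(\A)\bigr),
$$
and there is no other homology. Thus the root $2$ expresses the exactness of $(D^*(\A),\theta\wedge)$. In this sense $2$ is an exponent of $\A$, although $\A$ contains no hyperplane.
\end{example}

\end{document}
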